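\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\def\CC{\mathscr{C}}

\begin{document}

\title{Rerouting a Hamiltonian cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $n$-vertex Hamiltonian graph with minimum degree $\delta\ge3$ and maximum degree $\Delta$ has a second cycle that misses at most $\min\{\sqrt n,\Delta/\delta\}\cdot(\log n)^{O(1)}$ vertices. The best general bound in the literature is $O(n^{2/3})$. It follows that Sheehan's conjecture is true up to a polylogarithmic additive error. The proof uses patterns in $0$--$1$ matrices and rainbow cycles to reroute the Hamiltonian cycle along very few chords.
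\end{abstract}

\maketitle

\section{Introduction}
A graph is \emph{Hamiltonian} if it has a cycle through all of its vertices. Suppose that we are given such a cycle, and that every vertex lies on at least one further edge. Entringer and Swart~\cite{ES} showed that there need not be a second Hamiltonian cycle, so one asks instead how close to spanning a second cycle can be made. Gir\~ao, Kittipassorn and Narayanan~\cite{GKN} proved that in an $n$-vertex graph some second cycle misses only $O(n^{4/5})$ vertices, and they suggested that the exponent might be brought down as far as $1/2$. Wang, Yang, Yu and Zheng~\cite{WYYZ} recently obtained $O(n^{2/3})$.

We reach the exponent $1/2$ at the cost of a power of $\log n$. When the degrees are comparable, we show that a power of $\log n$ is all that is lost.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. If $G$ is an $n$-vertex graph with minimum degree $\delta\ge3$ and maximum degree $\Delta$, and $\CC$ is a Hamiltonian cycle of $G$, then $G$ has a cycle other than $\CC$ of length at least
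\[
n-c\min\Big\{\sqrt n\,(\log n)^{50},\ \frac{\Delta}{\delta}\,(\log n)^{100}\Big\}.
\]
\end{theorem}

Much of the interest in this question comes from a conjecture of Sheehan~\cite{Sh}.

\begin{conjecture}\label{sheehan}
No regular graph of degree at least $3$ has exactly one Hamiltonian cycle.
\end{conjecture}

Thomason~\cite{Tho} proved this for odd degrees by a parity argument. Thomassen~\cite{T2} proved it for large degrees, and the threshold was lowered to $23$ by Haxell, Seamone and Verstra\"ete~\cite{HSV} and to $17$ by Liu, Liu and Ning~\cite{LLN}. For arbitrary degrees, Deligkas, Mertzios, Spirakis and Zamaraev~\cite{DMSZ} construct a second cycle missing $O(\alpha\sqrt n+\alpha^2)$ vertices, where $\alpha=(\Delta-2)/(\delta-2)$; for regular graphs this is $O(\sqrt n)$. Theorem~\ref{main} shows that every regular Hamiltonian graph of degree at least $3$ has a second cycle of length $n-O((\log n)^{100})$.

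As in~\cite{GKN}, we argue according to the number $m$ of disjoint pairs of interlacing chords. When $m$ is small we use a parity argument that is essentially contained in~\cite{GKN,WYYZ}. The new work concerns large $m$. Here~\cite{GKN,WYYZ} use at most four chords at a time, and the better of the two arguments loses $O(n/\sqrt m)$ vertices. We use polylogarithmically many chords and lose $(n/m)(\log n)^{O(1)}$ vertices. The difficulty is that rerouting $\CC$ along many chords usually breaks it into several cycles. We overcome this by building small configurations that have no effect on connectivity, and combining them into larger ones that can be traversed in two different ways.

Section~\ref{pre} contains our notation and the results that we quote. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{conc} describes what we have been unable to prove.

\section{Preliminaries}\label{pre}
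Let $G$ be an $n$-vertex graph with a fixed Hamiltonian cycle $\CC$. Following~\cite{GKN}, we call the edges outside $\CC$ \emph{chords} and the cycles other than $\CC$ \emph{nontrivial}. Chords are \emph{independent} if they have no common endpoints, and two independent chords \emph{interlace} if their endpoints alternate around $\CC$. An \emph{arc} is a subpath of $\CC$. Disjoint always means vertex-disjoint.

A \emph{rerouting} consists of a nonempty set $F$ of independent chords and $|F|$ disjoint arcs, called \emph{gaps}, whose endpoints are exactly the endpoints of the chords in $F$. The interior vertices of the gaps are \emph{omitted}. Deleting the omitted vertices and the edges of the gaps from $\CC$, and then adding $F$, produces a $2$-regular graph. The rerouting is \emph{connected} if this graph is a single cycle, which is then nontrivial.

We need three known results. The first is due to Erd\H{o}s and Szekeres~\cite{ESz}; it was applied to chords by Buci\'c, Gishboliner and Sudakov~\cite{BGS}.

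\begin{proposition}\label{monotone}
Every sequence of $t^2$ distinct numbers has a monotone subsequence of length $t$. \qed
\end{proposition}

The second is due to Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ}. A cycle is \emph{rainbow} if its edges have distinct colours.

\begin{proposition}\label{rainbow}
A properly edge-coloured graph on $N\ge3$ vertices with no rainbow cycle has average degree $O(\log N\log\log N)$. \qed
\end{proposition}

The third is Thomassen's form~\cite{T1,T2} of Thomason's parity argument.

\begin{proposition}\label{parity}
Let $Y$ be a set of vertices, no two consecutive on $\CC$, such that every vertex outside $Y$ is joined to $Y$ by a chord. Then $G$ has a nontrivial Hamiltonian cycle. \qed
\end{proposition}

We also use Chernoff's inequality. If $X$ has mean $\mu$ and is a sum of independent random variables with values in $[0,d]$, then $\mathbb P(X\le\mu/2)\le e^{-\mu/(8d)}$, and $\mathbb P(X\ge2t)\le e^{-t/(3d)}$ for all $t\ge\mu$.

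Throughout, $n$ is sufficiently large, implied constants are absolute, and
\[
\lambda=\lceil\log_2n\rceil+1.
\]
A \emph{dyadic interval} is a set $\{a2^j,\dots,(a+1)2^j-1\}$ with integers $a\ge0$ and $0\le j<\lambda$. Thus dyadic intervals come in $\lambda$ sizes, and one of them contains $\{0,\dots,n-1\}$.

\section{Proof of the main result}\label{proof}
Our first lemma is the heart of the proof.

\begin{lemma}\label{key}
Fix $N\ge1$ disjoint arcs, called cells. Let $M$ be a set of at least $\lambda^{94}N$ independent chords, each joining two different cells and no two joining the same pair of cells. Then there is a connected rerouting that uses at most $\lambda^6$ chords, all from $M$, and has each of its gaps inside a cell.
\end{lemma}

\begin{proof}
Set
\[
q=\lambda^4,\qquad d=\lambda^9,\qquad b=\lambda^{15},\qquad D=\lambda^{23}.
\]
We first pass to a well-behaved subset of $M$. In it we build \emph{wires}, which act like single chords, and then \emph{links}, which offer a choice between two wires. Finally, we find a cycle of links and make the choices so that the resulting rerouting is connected.

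\medskip\noindent\emph{Rows and columns.}
Number the cells from $0$ in order around $\CC$. Assign each chord of $M$ to the smallest dyadic interval containing the numbers of both its cells. Some size of interval receives at least $\lambda^{93}N$ chords, and the intervals of this size are disjoint. Taking the two halves of a suitable one, we obtain disjoint arcs $P$ and $Q$, containing $N_1$ cells in total, that are joined by $y\ge\lambda^{93}N_1=\lambda D^4N_1$ chords of $M$. We discard all other chords and orient $P$ and $Q$.

Cut the cells of $P$ into arcs meeting exactly $D^4$ chords each, discarding fewer than $D^4$ chords per cell. Call these arcs \emph{rows}. By Proposition~\ref{monotone}, we may keep $D^2$ chords in each row whose endpoints on $Q$ form a monotone sequence. We then keep only the rows in which this sequence has the more common direction. This leaves $\Theta(y/D^2)=\Omega(\lambda D^2N_1)$ chords. Now do the same on $Q$, with $D^2$ and $D$ in place of $D^4$ and $D^2$, and call the resulting arcs \emph{columns}. A \emph{line} is a row or a column. With $x=y/D^3$, there remain $\Theta(x)$ chords and $O(x/D)$ lines, and each column meets at most $D$ chords.

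At most one chord joins a row $r$ to a column $c$, and we denote it by $(r,c)$. Rows are ordered along $P$ and columns along $Q$. Reversing $Q$ if necessary, we may assume that $(r,c')$ precedes $(r,c)$ on $P$ whenever $c<c'$. There are now two cases.
\begin{itemize}
\item In the \emph{decreasing} case, $(r',c)$ precedes $(r,c)$ on $Q$ whenever $r<r'$.
\item In the \emph{increasing} case, $(r,c)$ precedes $(r',c)$ on $Q$ whenever $r<r'$.
\end{itemize}

\medskip\noindent\emph{Bands.}
Number the columns in order from $0$. For each row $r$, go through the dyadic intervals in increasing order of size. Whenever an interval contains the columns of at least $d/2$ chords of $r$ that are not yet in a group, put all these chords into a new group. Each group has fewer than $d$ chords, since each half of its interval contributes fewer than $d/2$. Moreover, fewer than $d/2$ chords of $r$ remain ungrouped at the end.

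Choose the size of interval whose groups, over all rows, contain the most chords, and keep only those chords. The intervals of this size divide the columns into \emph{bands}. Repeat this procedure with rows and columns exchanged, to divide the rows into bands. We identify a band with the shortest arc containing its lines.

Each of the two rounds leaves $O(xd/D)$ chords ungrouped and keeps at least a $1/\lambda$ proportion of the others. Hence the set $E$ of remaining chords has the following properties.
\begin{enumerate}
\item[(E1)] We have $|E|=\Omega(x/\lambda^2)$, there are $O(x/D)$ lines, and each column meets at most $D$ chords of $E$.
\item[(E2)] A line and a band are joined by at most $d$ chords of $E$, and only $O(x/d)$ pairs consisting of a line and a band are joined at all.
\end{enumerate}

\medskip\noindent\emph{Gadgets and wires.}
Below, $r_0<r_1<\cdots$ are rows and $c_0<c_1<\cdots$ are columns. A \emph{gadget} is a sequence of chords of $E$ which is of type I in the decreasing case, and of type II or III in the increasing case:
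\begin{align*}
\text{I:}\quad&(r_0,c_1),\ (r_1,c_1),\ (r_1,c_2),\ (r_2,c_2),\ (r_2,c_3),\ (r_3,c_3),\ (r_3,c_4);\\
\text{II:}\quad&(r_0,c_2),\ (r_2,c_2),\ (r_2,c_3),\ (r_1,c_3),\ (r_1,c_1),\ (r_3,c_1);\\
\text{III:}\quad&(r_1,c_0),\ (r_1,c_2),\ (r_3,c_2),\ (r_3,c_1),\ (r_2,c_1),\ (r_2,c_3).
\end{align*}
The first chord is the \emph{entry}, the last is the \emph{exit}, and the others are \emph{inner}. We require that all inner chords join the same two bands $R\subset P$ and $S\subset Q$, which we call the bands of the gadget. We also require that the line met only by the entry lies in an earlier band (than $R$ or $S$, as appropriate), and that the line met only by the exit lies in a later band.

Consecutive chords of a gadget share a line, and the arc between their endpoints in this line is a \emph{gap} of the gadget. Deleting the edges and interior vertices of the gaps cuts $R$ into pieces $R_0,R_1,\dots$ and $S$ into pieces $S_0,S_1,\dots$, listed in order. We know the order of the two chords in each line, so we can read off how the inner chords join these pieces together. They form three paths:
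\[
\begin{array}{c|ccc}
\text{type}&\text{joining the ends of }R&\text{joining the ends of }S&\text{from entry to exit}\\ \hline
\text{I}&R_0\,S_2\,R_3&S_0\,R_1\,S_3&S_1\,R_2\\
\text{II}&R_0\,S_2\,R_2&S_0\,R_1\,S_3&S_1\\
\text{III}&R_0\,S_1\,R_3&S_0\,R_2\,S_2&R_1
\end{array}
\]
So a gadget connects its entry to its exit, while each of $R$ and $S$ is replaced by a path with the same ends.

A \emph{step} is a gadget of type I, or a gadget of type II followed by a gadget of type III whose entry is the exit of the first. A \emph{wire} is a sequence of between $1$ and $\lambda$ steps in which the exit of each step is the entry of the next. A wire has at most $10\lambda$ gaps. The bands of its successive gadgets strictly increase along both $P$ and $Q$, and none of them contains the row of its first chord or the column of its last chord. The table therefore gives the following.

\begin{enumerate}
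\item[(W)] Suppose that a rerouting uses a wire and has no other gaps in the bands of its gadgets. Then the number of cycles is unchanged if we restore these bands and replace the wire by a single edge, joining the endpoint on $P$ of its first chord to the endpoint on $Q$ of its last chord.
\end{enumerate}

The next claim shows that gadgets are plentiful. The inner chords of types II and III form a matrix pattern for which an $O(n\log n)$ bound goes back to F\"uredi~\cite{Fu} and to Bienstock and Gy\H{o}ri~\cite{BG}; we include the short argument.

\begin{claim}\label{gadgets}
Suppose that $X\subset E$ meets at most $\ell$ lines and joins at most $\tau$ pairs consisting of a line and a band. If $|X|>\lambda\tau+5b\ell$, then $X$ contains a gadget of any prescribed type available in the case at hand. Moreover, the gadget may be chosen so that, with its other chords fixed, there are at least $3b$ choices in $X$ for its exit.
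\end{claim}

\begin{proof}
In each line, order the chords of $X$ by their other coordinate, and mark the first $d$ and the last $3b+d$. By (E2), if the inner chords of a gadget are unmarked, then $X$ contains an entry and at least $3b$ exits for it. More than $\lambda\tau$ chords are unmarked. Hence there are bands $R$ and $S$ such that the set $X'$ of unmarked chords between them satisfies $|X'|>\lambda u$, where $u$ is the number of lines met by $X'$. We find the inner chords in $X'$.

For type I, delete the last chord of each column, then the last remaining chord of each row, and then do both once more. At most $2u$ chords are deleted, so some chord $(r_1,c_1)$ survives. The fourth round deleted a later chord $(r_1,c_2)$ from its row, and the third round deleted a later chord $(r_2,c_2)$ from column $c_2$. In the same way, the second and first rounds supply $(r_2,c_3)$ and $(r_3,c_3)$.

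For type III, identify the rows with consecutive integers. For a chord $(r,c)\in X'$ that is not first in its column, let $r-\alpha$ be the row of the preceding chord of that column and $r-\beta$ the row of the first. Call the chord \emph{good} if $\beta\ge2\alpha$. If $\beta<2\alpha$, then the distance from the first row more than doubles at this chord. So each column has at most $\lambda$ chords that are not good, including its first. Some row $r_3$ therefore has more than $\lambda$ good chords. Two of these, say $(r_3,c_1)$ and $(r_3,c_2)$ with $c_1<c_2$, have the same value of $\lfloor\log_2\alpha\rfloor$. Let $(r_2,c_1)$ be the chord preceding $(r_3,c_1)$, and let $(r_1,c_2)$ be the first chord of $c_2$. Then $r_3-r_1>r_3-r_2$, as required.

For type II, the same argument with rows and columns exchanged gives good chords $(r_1,c_3)$ and $(r_2,c_3)$ with $r_1<r_2$. We take $(r_1,c_1)$ to be the first chord of $r_1$, and $(r_2,c_2)$ to be the chord preceding $(r_2,c_3)$ in $r_2$.
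\end{proof}

\medskip\noindent\emph{Links.}
Divide the chords of each row into \emph{runs} of $b$ consecutive chords, leaving fewer than $b$ over. By (E1), there are $(1-o(1))|E|/b$ runs.

Colour the bands independently at random. A band of $P$ receives a uniformly random colour from $\{1,\dots,q\}$. A band of $Q$ receives colour $0$ with probability $1/2$, and otherwise a uniformly random colour from $\{1,\dots,q\}$. Lines take the colours of their bands. We may fix a colouring with the following properties.
\begin{enumerate}
\item[(C1)] Each run has at least $b/4$ chords with columns of colour $0$, and at least $b/(4q)$ chords with columns of colour $i$, for each $1\le i\le q$.
\item[(C2)] Each column is joined by $E$ to at most $2D/q$ rows of any one colour.
\end{enumerate}
Indeed, there are $O(qn)$ conditions here. By (E1), (E2) and Chernoff's inequality, each fails with probability $\exp(-\Omega(b/(qd)))=\exp(-\Omega(\lambda^2))$.

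A \emph{link of colour $i\ge1$} consists of a row $v$ of colour $i$, a chord $f=(v,z)\in E$, and two wires, such that:
\begin{itemize}
\item the first chords $(v,c)$ and $(v,c')$ of the two wires satisfy $c<z<c'$;
\item the two wires have the same last chord, whose column we call $z'$;
\item $z$ and $z'$ have colour $0$, and the bands of all gadgets in both wires have colour $i$.
\end{itemize}
The two wires may overlap, since only one of them will be used. The \emph{ends} of the link are $z$ and $z'$. They are distinct because $z<c'<z'$.

For each $i$, take a maximal family of links of colour $i$ no two of which share an end, and let $Z_i$ be the set of their ends. Regarding each chosen link as an edge between its ends, we obtain a properly edge-coloured multigraph $H$ on the set of columns.

\begin{claim}\label{cycle}
The multigraph $H$ has a rainbow cycle, possibly of length $2$.
\end{claim}

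\begin{proof}
Suppose not. Then $H$ is simple, and Proposition~\ref{rainbow} gives
\[
\sum_i|Z_i|=O\big((x/D)\,\lambda\log\lambda\big).
\]
Call a chord in a row of colour $i$ \emph{free} if its column has colour $0$ and is not in $Z_i$. Call a run \emph{live} if it contains a free chord. By (C1) and (C2), the number of runs that are not live is at most
\[
\frac4b\cdot\frac{2D}q\sum_i|Z_i|=O\Big(\frac{x\log\lambda}{b\lambda^3}\Big)=o(|E|/b).
\]
So at least $|E|/(2b)$ runs are live. Let $A_i$ be the set of chords in live runs whose row and column both have colour $i$. By (C1),
\[
\sum_i|A_i|\ge|E|/(8q)=\Omega(x/\lambda^6).
\]
Suppose that $A_i$ meets $\ell_i$ lines and joins $\tau_i$ pairs consisting of a line and a band, and put $T_i=\lambda\tau_i+5b\ell_i$. By (E1) and (E2), we have $\sum_iT_i=O(\lambda x/d+bx/D)=O(x/\lambda^8)$. We may therefore fix $i$ with $|A_i|>2\lambda T_i$.

Given $X\subset A_i$ and a type, consider the chords of $X$ that are entries of gadgets of this type within $X$ having at least $3b$ choices of exit in $X$. All but at most $T_i$ chords of $X$ have this property, since otherwise we could apply Claim~\ref{gadgets} to those that do not. We pass to this subset repeatedly: $\lambda$ times with type I in the decreasing case, and $2\lambda$ times with types III, II, III, II, \dots\ in the increasing case. This yields nonempty sets
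\[
A_i=X_0\supset X_1\supset\dots\supset X_\lambda
\]
such that each chord of $X_j$ is the entry of a step within $X_{j-1}$ that has at least $3b$ choices of exit in $X_{j-1}$.

For $j\ge1$ and $e\in X_j$, consider the wires that begin with $e$, have exactly $j$ steps, and have all their gadgets in bands of colour $i$. Let $\Gamma_j(e)$ be the set of free chords that are last chords of such wires. We show by induction that $|\Gamma_j(e)|\ge2^{j-1}$.

Take a step with entry $e$ as above. Its $3b$ possible exits lie in a single row $v$, and they meet at least three runs, all of them live. So there are exits $e'=(v,c)$ and $e''=(v,c')$ in $X_{j-1}$ and a free chord $f=(v,z)$ with $c<z<c'$. Since $z>c$, the chord $f$ is also a possible exit, which proves the case $j=1$. For $j\ge2$, the set $\Gamma_j(e)$ contains both $\Gamma_{j-1}(e')$ and $\Gamma_{j-1}(e'')$. A chord common to these two sets would give, together with $f$, a link of colour $i$ with neither end in $Z_i$. This is impossible by maximality, so the two sets are disjoint and the induction is complete.

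For $e\in X_\lambda$ we now have $|\Gamma_\lambda(e)|\ge2^{\lambda-1}\ge n>|E|$, a contradiction.
\end{proof}

We can now finish the proof of the lemma. Take a rainbow cycle of links; it has at most $q$ of them. From each link, take the chord $f$ and one of the two wires. As gaps, take
\begin{itemize}
\item the gaps of the chosen wires;
\item in the row $v$ of each link, the arc between $f$ and the first chord of the chosen wire;
\item in each column on the rainbow cycle, the arc between the two chords that end there, one from each incident link.
\end{itemize}
The links have distinct nonzero colours and their ends have colour $0$. Hence these gaps lie in distinct lines, and (W) applies to every chosen wire. We have a rerouting with at most $q(10\lambda+2)\le\lambda^6$ chords.

It remains to choose the wires, which we do as in Kotzig's theorem on Euler tours with forbidden transitions~\cite{Ko}. Choose them to minimise the number of cycles, and replace each by a single edge using (W). The only gaps left in $P$ are those in the rows $v$.

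For each link, the two pieces of $\CC$ on either side of the gap in $v$ are joined to two vertices of $Q$ that do not depend on the choice of wire. The endpoint of $f$ in $v$ lies between the starting points of the two wires, so changing the wire exchanges which piece is joined to which vertex. If the two pieces lay on different cycles, this change would merge those cycles. By minimality, they lie on the same cycle.

Consecutive gaps along $P$ border a common piece, so all pieces bordering a gap in $P$ lie on one cycle. Every cycle contains an edge from $P$ to $Q$ that we added, and so contains such a piece. The rerouting is therefore connected.
\end{proof}

We next allow many chords between the same two cells. The four-chord rerouting in the following proof appears in~\cite{GKN}. The condition on partners is needed only for the second bound in Theorem~\ref{main}.

\begin{lemma}\label{many}
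Fix $N\ge1$ disjoint arcs, called cells, some of which are matched into disjoint pairs of partners. Let $M$ be a set of independent chords, with all endpoints in cells, that contains more than $20\lambda^{94}N$ disjoint interlacing pairs. Then there is a connected rerouting that uses at most $\lambda^6$ chords, all from $M$, such that
\begin{enumerate}
\item each gap lies inside a cell, and
\item for each pair of partners, at most two of the chords of $M$ joining them have both endpoints omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Call such a rerouting \emph{suitable}, and suppose that none exists. Then no chord of $M$ has both endpoints in one cell. A \emph{bundle} is a nonempty set consisting of all chords of $M$ between two given cells. It is a \emph{partner bundle} if these cells are partners.

If two chords of a bundle interlace, then so do two whose endpoints in one of the cells are consecutive among those of the bundle. These two chords, with one gap in each cell, form a suitable rerouting. So no two chords of a bundle interlace, and each bundle is linearly ordered.

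Discard a random cell from each pair of partners. Each bundle that is not a partner bundle keeps both its cells with probability at least $1/4$. Any rerouting that Lemma~\ref{key} produces from one chord of each surviving bundle is suitable. It follows that there are at most $4\lambda^{94}N+N\le5\lambda^{94}N$ bundles.

We use the following observation twice.
\begin{enumerate}
\item[($*$)] Let $e,f\in M$ interlace, and suppose that neither is first or last in its bundle. Then $e$ and $f$ have neighbours $e'$ and $f'$ in their bundles such that these four chords form a connected rerouting, with two gaps between $e$ and $e'$ and two between $f$ and $f'$.
\end{enumerate}
Indeed, the two bundles share at most one cell. If they share a cell, choose $e'$ and $f'$ so that their endpoints in it do not lie on the sides of $e$ and $f$ that face each other. Otherwise, choose them arbitrarily. The four gaps are disjoint, and they alternate between the two bundles around $\CC$. Let $B_1,\dots,B_4$ be the remaining pieces of $\CC$ in cyclic order. The four chords join these into a single cycle, in the order $B_1,B_4,B_3,B_2$.

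At most $20\lambda^{94}N$ chords are among the first two or last two of their bundles. So there is an interlacing pair $e,f$ containing no such chord. Apply ($*$) to this pair. The result is not suitable, so some partner bundle has three chords with both endpoints omitted. Let $g$ be the middle one.

No chord of the bundle of $e$ has an endpoint in the interior of a gap between $e$ and $e'$, and likewise for $f$. Hence $g$ has one endpoint in a gap between $e$ and $e'$, and the other in a gap between $f$ and $f'$. Therefore $g$ interlaces $e$ or $e'$, neither of which is first or last in its bundle. Apply ($*$) to this new pair.

Suppose that a chord $h$ of a partner bundle now has both endpoints omitted. If one endpoint lies in a gap belonging to the bundle of $g$, then $h$ is in that bundle, since distinct partner bundles share no cell. Otherwise, $h$ is in the bundle of $e$. Both alternatives are impossible, because the gaps lie between consecutive chords of these bundles. So the new rerouting is suitable, a contradiction.
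\end{proof}

We turn to the chords that do not interlace. For the next two lemmas, assume that the chords of $G$ form a spanning forest of stars, each with a designated centre and at least one leaf. Fix a largest family of disjoint interlacing pairs, and let $m$ be the number of pairs. The stars meeting this family are \emph{wild}, and the others are \emph{tame}. We use the same words for their vertices and chords. There are at most $2m$ wild stars, and no two tame chords interlace.

A \emph{ladder} consists of two disjoint oriented arcs, its \emph{rails}, and tame stars $\sigma_1,\dots,\sigma_t$, its \emph{rungs}, such that:
\begin{itemize}
\item each rung has its centre on one rail and all its leaves on the other;
\item on each rail, the vertices of $\sigma_i$ precede those of $\sigma_{i+1}$;
\item all other vertices on the rails are wild.
\end{itemize}

\begin{lemma}\label{ladders}
Suppose that every nontrivial cycle misses more than $s$ vertices. Partition the vertices of $\CC$ into $p$ arcs, each with at most $s$ wild vertices. Then no tame chord has both endpoints in one of these arcs. Moreover, there are at most $2p$ ladders, with disjoint rails each lying inside one of the arcs, such that all but at most $4p$ tame stars are rungs.
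\end{lemma}

\begin{proof}
Suppose that some tame chord has both endpoints in one arc, and choose one whose endpoints are closest within that arc. A tame vertex strictly between them would lie on a tame chord that either interlaces the chosen one or has closer endpoints. So all these vertices are wild, and the chord gives a nontrivial cycle missing at most $s$ vertices, a contradiction.

Call two arcs adjacent if a tame chord joins them. This defines an outerplanar graph, so there are at most $2p$ adjacent pairs. Fix such a pair $I,J$. The tame chords between them can be ordered so that their endpoints move weakly forwards along $I$ and weakly backwards along $J$. The chords from any one star are consecutive in this order. Let the stars appear as $\sigma_0,\dots,\sigma_{t+1}$, and set aside the first and the last.

If any stars remain, take as rails the shortest subarcs of $I$ and $J$ containing the endpoints of the $I$--$J$ chords of $\sigma_1,\dots,\sigma_t$. A tame chord with an endpoint on a rail interlaces neither the last chord of $\sigma_0$ nor the first chord of $\sigma_{t+1}$. It therefore joins $I$ to $J$, and belongs to one of $\sigma_1,\dots,\sigma_t$. The centres of these stars lie on the rails, so this applies to all their chords, and we have a ladder.

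If rails of two different ladders met, then one would contain an endpoint of the other. This vertex would belong to a rung of both ladders, which is impossible because a rung determines its pair $I,J$. Finally, we have set aside at most $4p$ stars.
\end{proof}

The next lemma is implicit in the way that~\cite{WYYZ} applies~\cite[Lemma~3.5]{GKN}. We give a short proof along the same lines.

\begin{lemma}\label{few}
The graph $G$ has a nontrivial cycle missing $O(m+\sqrt n)$ vertices.
\end{lemma}

\begin{proof}
Partition $\CC$ into $p=O(m+\sqrt n)$ arcs of at most $\sqrt n$ vertices, so that each wild centre is an arc by itself. We may assume that Lemma~\ref{ladders} applies with $s=\sqrt n$. No wild centre lies on a rail of the resulting ladders.

We define a set $Y$ containing, from each star, either just the centre or just the leaves. From each star that is not a rung, take the centre. In a ladder with rungs $\sigma_1,\dots,\sigma_t$, assign the two rails to the rungs alternately, starting with the rail that contains the centre of $\sigma_1$. Let $\sigma_j$ be the last rung whose assigned rail contains its centre, and reverse the assignments of all later rungs. From each rung, take the vertices on its assigned rail. We thus take the centres of $\sigma_1$ and of $\sigma_j,\dots,\sigma_t$. The only consecutive rungs that can have the same assigned rail are $\sigma_j$ and $\sigma_{j+1}$.

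Suppose that two vertices of $Y$ are consecutive on $\CC$, and that one belongs to a rung $\sigma_i$ with $1<i<t$. Then either both are leaves of $\sigma_i$, or they are the centres of $\sigma_j$ and $\sigma_{j+1}$. So each maximal arc within $Y$ consists either of leaves of a single rung or of centres. Moreover, only $O(m+p)$ edges of $\CC$ join two centres in $Y$.

Suppose first that a chord joins a vertex $u$ to such a maximal arc $U$, and that $U$ contains a neighbour of $u$ on $\CC$. Then $U$ consists of centres, since the centre and the leaves of a rung lie on different rails. This chord gives a nontrivial cycle missing fewer than $|U|=O(m+p)$ vertices.

Otherwise, contract each maximal arc within $Y$ to a vertex, and merge parallel chords. The image of $Y$ satisfies the hypotheses of Proposition~\ref{parity}, so the contracted graph has a nontrivial Hamiltonian cycle. Lift it to $G$ by replacing each contracted vertex with a subpath of its arc. An arc $U$ of centres loses at most $|U|-1$ vertices, and these losses add up to $O(m+p)$. An arc of leaves of a rung loses nothing. Indeed, at most one of the two cycle edges at its image is a chord, and that chord may be attached to whichever leaf we wish.
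\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By increasing $c$, we may assume that $n$ is large. Let $h=\lceil(\Delta-2)/(\delta-2)\rceil$. The chords from any vertex set $U$ reach at least $|U|/h$ vertices. By Hall's theorem, each vertex can therefore select a vertex joined to it by a chord, with no vertex selected more than $h$ times. Keep only the corresponding chords, and then delete chords for as long as every vertex still lies on one. The remaining chords form a spanning forest of stars, each with at most $k=h+2=O(\Delta/\delta)$ vertices. Define $m$, and wild and tame stars, as above.

For the first bound, partition $\CC$ into $N=O(\sqrt n/\lambda^{44})$ cells of at most $\sqrt n\,\lambda^{44}$ vertices each. If $m>20\lambda^{94}N$, then Lemma~\ref{many}, with no partners, gives a nontrivial cycle missing at most $\sqrt n\,\lambda^{50}$ vertices. Otherwise $m=O(\sqrt n\,\lambda^{50})$, and we apply Lemma~\ref{few}.

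For the second bound, let $s=1000k\lambda^{94}$. We may assume that every nontrivial cycle misses more than $s$ vertices; in particular, $n>s$. Let $w\le2mk$ be the number of wild vertices. If $w\le s$, then Lemma~\ref{ladders} with $p=1$ shows that there are no tame chords, so $n=w\le s$, a contradiction. Hence $w>s$, and we can partition $\CC$ into $p=\lceil w/s\rceil\le4mk/s$ arcs with at most $s$ wild vertices each. Take the ladders given by Lemma~\ref{ladders}.

There are at most $4p$ rails. The vertices off the rails form at most $4p$ arcs, and there are at most $w+4pk\le2ps$ such vertices. They can therefore be covered by at most $6p$ disjoint arcs that avoid the rails and have at most $s$ vertices each. Take these arcs and the rails as cells, with the two rails of each ladder as partners. The number $N$ of cells satisfies
\[
20\lambda^{94}N\le200\lambda^{94}p\le 4m/5<m.
\]
Let $M$ consist of the $2m$ chords in our family of interlacing pairs, together with one chord from each rung. Lemma~\ref{many} gives a connected rerouting with at most $\lambda^6$ gaps. A gap in a rail may be very long, so we now reinsert most of the omitted vertices.

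In each ladder, group the rungs into \emph{blocks} $\{\sigma_1,\sigma_2\},\{\sigma_3,\sigma_4\},\dots$, leaving at most one rung over. The two \emph{spans} of a block are the shortest subarcs of the rails that contain its vertices. Suppose that one span $A$ of a block $\{\sigma,\sigma'\}$ is entirely omitted, while the other span $B$ is disjoint from the gaps. Then $B$ is a subpath of our cycle, and we replace it by the following path with the same ends.

Follow $B$ to the last vertex of $\sigma$ on $B$, cross to the first vertex of $A$, and follow $A$ to its end. Then cross to the first vertex of $\sigma'$ on $B$, and follow $B$ to its end. Each of the two crossings joins a centre to one of its leaves, so it is a chord. The new path contains every vertex of $\sigma$ and $\sigma'$, and it leaves out only wild vertices of $B$. Spans of different blocks are disjoint, so we can make all such replacements simultaneously. The result is a nontrivial cycle.

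Each vertex that this cycle misses lies either in a cell off the rails that contains a gap, or on a ladder that contains a gap. Each such cell has at most $s$ vertices. Each such ladder has at most $2s$ wild vertices and at most one leftover rung. By part (2) of Lemma~\ref{many}, it also has at most one block with both spans entirely omitted. Any other block with a missed vertex has a span containing an endpoint of a gap, and there are at most $2\lambda^6$ such blocks altogether. The cycle therefore misses
\[
O\big(\lambda^6(s+k)\big)=O\big((\Delta/\delta)\lambda^{100}\big)
\]
vertices, as required.
\end{proof}

\section{Conclusion}\label{conc}
We have not optimised the powers of $\log n$ in Theorem~\ref{main}, and we prove no lower bounds. The statement that we would most like to have, and have not been able to prove, has no logarithmic factor at all.

\begin{problem}\label{sqrt}
Does every $n$-vertex Hamiltonian graph with minimum degree at least $3$ have a second cycle of length $n-O(\sqrt n)$?
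\end{problem}

Our lemmas give this bound outside a narrow range of $m$. Lemma~\ref{few} suffices when $m=O(\sqrt n)$. Lemma~\ref{many}, with cells of about $\sqrt n/\lambda^6$ vertices, suffices when $m$ exceeds a large constant multiple of $\sqrt n\,\lambda^{100}$.

The remaining range cannot be closed by reducing the number of chords in Lemma~\ref{key} to a constant. The chords of a rerouting always contain a cycle of the graph that $M$ defines on the cells, and this graph may have girth of order $\log n/\log\log n$. A solution to Problem~\ref{sqrt} will probably have to recover most of the omitted vertices by using their own chords.

Gir\~ao, Kittipassorn and Narayanan~\cite{GKN} went further and conjectured that a constant error always suffices. Wind~\cite{Wi} has shown that an error of $1$ does not, even when all degrees are $3$ or $4$. For graphs of bounded degree, Theorem~\ref{main} comes within a power of $\log n$ of the conjectured bound, and we end with the question of removing this factor.

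\begin{problem}
For each $\Delta$, is there a constant $K(\Delta)$ such that every $n$-vertex Hamiltonian graph with all degrees between $3$ and $\Delta$ has a second cycle of length at least $n-K(\Delta)$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{ABSZZ} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir, \emph{Essentially tight bounds for rainbow cycles in proper edge-colourings}, arXiv:2309.04460, Theorem 1.1.
\bibitem{BG} D. Bienstock and E. Gy\H{o}ri, \emph{An extremal problem on sparse $0$--$1$ matrices}, SIAM J. Discrete Math. 4 (1991), 17--27.
\bibitem{BGS} M. Buci\'c, L. Gishboliner and B. Sudakov, \emph{Cycles of many lengths in Hamiltonian graphs}, Forum Math. Sigma 10 (2022), e70.
\bibitem{DMSZ} A. Deligkas, G. B. Mertzios, P. G. Spirakis and V. Zamaraev, \emph{Approximate and randomized algorithms for computing a second Hamiltonian cycle}, Algorithmica 86 (2024), 2766--2785.
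\bibitem{ES} R. C. Entringer and H. Swart, \emph{Spanning cycles of nearly cubic graphs}, J. Combin. Theory Ser. B 29 (1980), 303--309.
\bibitem{ESz} P. Erd\H{o}s and G. Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. 2 (1935), 463--470.
\bibitem{Fu} Z. F\"uredi, \emph{The maximum number of unit distances in a convex $n$-gon}, J. Combin. Theory Ser. A 55 (1990), 316--320.
\bibitem{GKN} A. Gir\~ao, T. Kittipassorn and B. Narayanan, \emph{Long cycles in Hamiltonian graphs}, Israel J. Math. 229 (2019), 269--285.
\bibitem{HSV} P. Haxell, B. Seamone and J. Verstra\"ete, \emph{Independent dominating sets and Hamiltonian cycles}, J. Graph Theory 54 (2007), 233--244.
\bibitem{Ko} A. Kotzig, \emph{Moves without forbidden transitions in a graph}, Mat. \v{C}asopis 18 (1968), 76--80.
\bibitem{LLN} H. Liu, X. Liu and B. Ning, \emph{Every $r$-regular Hamiltonian graph with $r\ge17$ contains a second Hamilton cycle}, arXiv:2611.06985.
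\bibitem{Sh} J. Sheehan, \emph{The multiplicity of Hamiltonian circuits in a graph}, Recent Advances in Graph Theory, Academia, Prague, 1975, 477--480.
\bibitem{Tho} A. G. Thomason, \emph{Hamiltonian cycles and uniquely edge colourable graphs}, Ann. Discrete Math. 3 (1978), 259--268.
\bibitem{T1} C. Thomassen, \emph{Chords of longest cycles in cubic graphs}, J. Combin. Theory Ser. B 71 (1997), 211--214.
\bibitem{T2} C. Thomassen, \emph{Independent dominating sets and a second Hamiltonian cycle in regular graphs}, J. Combin. Theory Ser. B 72 (1998), 104--109.
\bibitem{WYYZ} X. Wang, J. Yang, G. Yu and R. Zheng, \emph{A note on long nontrivial cycle in Hamiltonian graphs}, arXiv:2607.01738.
\bibitem{Wi} D. K. Wind, \emph{Counterexamples to Thomassen's conjecture on Hamiltonian edge deletion and contraction}, arXiv:2612.25268.
\end{thebibliography}

\end{document}
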